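\documentclass[11pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\ASM}{ASM}
\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\ides}{ides}
\DeclareMathOperator{\asc}{asc}
\DeclareMathOperator{\iasc}{iasc}
\newcommand{\asm}[2]{\ASM_{#1}^{#2}}
\newcommand{\lo}{\underline{\alpha}}
\newcommand{\hi}{\overline{\alpha}}
\newcommand{\inc}{{\searrow}}
\newcommand{\dec}{{\swarrow}}
\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Id}{\mathrm{Id}}

\title[Factorial growth and descents]{Pattern avoidance in alternating sign matrices: Factorial growth and descents}
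\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For all but eleven patterns $\pi$, the number of $n\times n$ alternating sign matrices avoiding $\pi$ is known to grow faster than exponentially. We show that, for almost every pattern, this growth is governed by the numbers of descents of $\pi$ and $\pi^{-1}$. For every $\pi$ of length $k\ge2$, there are at most $n^{(\beta+o(1))n}$ such matrices, where $\beta=k-2-|\des(\pi)-\des(\pi^{-1})|$. For all but a fraction $1/k$ of the patterns, the exponent $\beta$ is correct up to an additive error $O((\log k)^{13})$. Consequently, the exponent of a random pattern falls short of $k$ by a quantity of order $\sqrt k$ with a half-normal limit law. We also find the smallest exponent among patterns of length $k$ up to an asymptotic factor of $2$, and the exact exponent of every pattern of length four.
\end{abstract}

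\maketitle

\section{Introduction}

The enumeration of alternating sign matrices (ASMs) began with a conjecture of Mills, Robbins, and Rumsey~\cite{MRR83}, which was settled by Zeilberger~\cite{Zei96} and by Kuperberg~\cite{Kup96}. Permutation matrices are the ASMs without negative entries, so many questions about permutations have a counterpart for ASMs.

One such question is how many objects avoid a given pattern. For permutations, Marcus and Tardos~\cite{MT04}, building on work of Klazar~\cite{Kla00}, proved that the growth is at most exponential. The dependence of the growth rate on the pattern is hard to describe. Arratia~\cite{Arr99} conjectured that the monotone pattern has the largest rate among patterns of length $k$. This was refuted in~\cite{AERWZ06}, and the typical rate is now known to be $\exp(k^{1/2+o(1)})$; see Fox~\cite{Fox13} and Geneson~\cite{Gen26}.

Johansson and Linusson~\cite{JL07} introduced the set $\asm n\pi$ of $n\times n$ ASMs whose $1$s avoid $\pi$, and they enumerated it for $\pi=132$. H\"ongesberg, Konvalinka, and Linusson~\cite{HKL26} carried the enumeration for $132$ and its symmetric images over to rectangles and asked what can be said about other patterns. The closest earlier result for general patterns is due to Bouvel, Egge, Smith, Striker, and Troyka~\cite{BESST26}. They proved that $|\asm n\pi|$ grows at most exponentially for the eleven patterns that avoid both $123$ and $321$, and that $|\asm n\pi|\ge\lfloor n/3\rfloor!$ for all others.

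In this paper we ask how large $|\asm n\pi|$ is for a general pattern. The right scale is measured by the \emph{lower} and \emph{upper exponents}
\[
\lo(\pi)=\liminf_{n\to\infty}\frac{\log|\asm n\pi|}{n\log n},
\qquad
\hi(\pi)=\limsup_{n\to\infty}\frac{\log|\asm n\pi|}{n\log n}.
\]
For $\pi$ of length $k\ge2$, put $\delta(\pi)=k-1-|\des(\pi)-\des(\pi^{-1})|$. Our main result (Theorems~\ref{thm:upper} and~\ref{thm:lower}) is that
\begin{equation}\label{eq:main}
\delta(\pi)-C\lambda(\pi)(\log k)^{12}\ \le\ \lo(\pi)\ \le\ \hi(\pi)\ \le\ \delta(\pi)-1 .
\end{equation}
Here $C$ is an absolute constant, and $\lambda(\pi)$ is, up to rounding, the area of the largest empty rectangle in the matrix of $\pi$ divided by $k$. Almost all patterns have $\lambda(\pi)=O(\log k)$. For these patterns and all large $n$, we obtain
\[
\frac{\log|\asm n\pi|}{n\log n}=k-|\des(\pi)-\des(\pi^{-1})|-O\bigl((\log k)^{13}\bigr).
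\]
The second term is typically of order $\sqrt k$, so it is much larger than the error. In particular, counting descents almost always decides which of two long patterns of equal length is avoided by more ASMs. The upper bound in~\eqref{eq:main} also shows that the analogue of Arratia's conjecture is true for ASMs: no pattern has a larger exponent than the monotone pattern of the same length. We do not prove that $\lo(\pi)=\hi(\pi)$ for every $\pi$.

The descents enter for the following reason. The $1$s of a $\pi$-avoiding ASM can be placed in only exponentially many ways, so factorial growth must come from $-1$s that can be permuted in large empty regions. The $1$s around these regions behave locally like increasing or decreasing sequences. A typical row can cross at most $\des(\pi^{-1})$ increasing sequences, and a typical column at most $\des(\pi)$. Ascents restrict the decreasing sequences in the same way. Double counting then leaves $\delta(\pi)$ sequences per row, with $\delta(\pi)-1$ gaps between them. For the lower bound, we construct an arrangement of monotone sequences in which these restrictions are essentially the only ones.

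Section~\ref{sec:def} fixes the notation, and Section~\ref{sec:background} describes the two basic operations of contraction and inflation. Sections~\ref{sec:upper} and~\ref{sec:lower} prove the two halves of~\eqref{eq:main}. In Section~\ref{sec:cases}, we treat random patterns, the extreme values of the exponents, and patterns of length four. Section~\ref{sec:conclusion} discusses rectangles and open problems.

\section{Definitions}\label{sec:def}

We write $[n]=\{1,\dots,n\}$. A \emph{line} of a matrix is a row or a column. An \emph{alternating sign matrix} is a square matrix in which the nonzero entries of every line read $1,-1,1,\dots,-1,1$, a single $1$ being allowed.

The \emph{point} $(i,j)$ is the position in row $i$ and column $j$, with rows numbered from the top. A \emph{pattern} is a permutation $\pi$ of $[k]$, where $k\ge2$ throughout, and we identify it with the set of points $(i,\pi(i))$. A set $S$ of points \emph{contains} $\pi$ if some $k$ of its points, no two on a line, are in the same relative position as the points of $\pi$. Otherwise $S$ \emph{avoids} $\pi$. An ASM avoids $\pi$ if its set of $1$s does. A set of points is \emph{increasing} if it runs strictly from northwest to southeast, and \emph{decreasing} if it runs strictly from northeast to southwest. We denote these two \emph{slopes} by $\inc$ and $\dec$. The exponents $\lo$ and $\hi$ are invariant under the symmetries of the square.

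Let $\des(\pi)$ and $\asc(\pi)$ count the indices $i$ with $\pi(i)>\pi(i+1)$ and with $\pi(i)<\pi(i+1)$, respectively. Put $\ides(\pi)=\des(\pi^{-1})$ and $\iasc(\pi)=\asc(\pi^{-1})$. The values of $\pi$ split into $\ides(\pi)+1$ intervals, each forming an increasing set. They also split into $\iasc(\pi)+1$ intervals, each forming a decreasing set. Since $\des(\pi)+\asc(\pi)=k-1$, we have
\begin{equation}\label{eq:delta}
\delta(\pi)=\min\{\des(\pi),\ides(\pi)\}+\min\{\asc(\pi),\iasc(\pi)\}.
\end{equation}
Deleting a point of $\pi$ lowers each of these four statistics by $0$ or $1$.

A \emph{rectangle} is a product $I\times J$ of two intervals of integers, and its \emph{area} is $|I||J|$. We let $\lambda(\pi)$ be the least positive integer $\lambda$ such that every rectangle in $[k]^2$ of area at least $\lambda k$ contains a point of $\pi$.

A \emph{gridding matrix} is a matrix $M$ with entries in $\{0,\inc,\dec\}$; see~\cite{HV06}. An \emph{$M$-gridding} of $\pi$ divides the positions of $\pi$ into successive, possibly empty, intervals $I_x$, one for each row $x$ of $M$, and divides the values into such intervals $J_y$, one for each column $y$. The set of points of $\pi$ in $I_x\times J_y$ must be empty if $M_{x,y}=0$, and must otherwise have slope $M_{x,y}$. Sets with at most one point have both slopes. We say that row $x$ \emph{receives} the positions in $I_x$, and similarly for columns. The \emph{word} of a line of $M$ is its sequence of nonzero entries. A \emph{subword} need not be consecutive.

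\section{Contraction and inflation}\label{sec:background}

We use the following theorem of Marcus and Tardos~\cite{MT04}. Its second assertion follows from the first by Klazar's argument~\cite{Kla00}.

\begin{thm}\label{thm:MT}
For every pattern $\pi$, there is a positive integer $c=c(\pi)$ such that, for all $n$, every $\pi$-avoiding subset of $[n]^2$ has at most $cn$ points, and there are at most $c^n$ such subsets.
\end{thm}

The letter $c$ always denotes this constant. To \emph{contract} a set of points is to merge consecutive rows or consecutive columns. Contraction preserves the avoidance of $\pi$. For a positive integer $K$, cut the rows and the columns after every multiple of $K$. We call the resulting bands \emph{$K$-strips} and the resulting squares \emph{$K$-boxes}, and we pad matrices with zeros when necessary. By contraction, a $\pi$-avoiding subset of $[n]^2$ meets at most $c\lceil n/K\rceil$ of the $K$-boxes.

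In the other direction, let $A$ be an ASM in which every $1$ has been assigned a slope. Replace each position by a $t\times t$ square. In the square of each $1$, take the diagonal if the slope is $\inc$ and the antidiagonal if it is $\dec$. We call the resulting set of points the \emph{$t$-inflation} of $A$. The next lemma extends a construction in~\cite{BESST26}, which uses the $3\times3$ ASM with one $-1$.

\begin{lemma}\label{lem:inflate}
Let $A$ be an $N\times N$ ASM with $e$ entries $-1$ and with slopes assigned to its $1$s. If all inflations of $A$ avoid $\pi$, then $\lo(\pi)\ge e/N$.
\end{lemma}

\begin{proof}
Put $1$s on the $t$-inflation, and fill the square of each $-1$ with the negative of an arbitrary permutation matrix. Every line then has the same sequence of nonzero entries as the line of $A$ it came from. Hence $|\asm{Nt}\pi|\ge(t!)^e$. It remains to note that $|\asm n\pi|$ is nondecreasing in $n$. Indeed, we can add a new row and column with a $1$ in the bottom right corner if $\pi(k)\ne k$, and in the bottom left corner otherwise.
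\end{proof}

\begin{lemma}\label{lem:band}
If $\pi$ has a monotone subsequence of length $d+2$, where $d\ge0$, then $\lo(\pi)\ge d$.
\end{lemma}

\begin{proof}
We may assume that the subsequence is decreasing. For $N\ge d+2$, let $B_{N,d}$ be the $N\times N$ matrix whose $(i,j)$ entry is $(-1)^{i+j+d}$ if
\[
|i-j|\le d\quad\text{and}\quad d+2\le i+j\le 2N-d,
\]
and $0$ otherwise. The nonzero entries of each line form a nonempty interval with a $1$ at both ends, so $B_{N,d}$ is an ASM. It has $d(N-d-1)$ entries $-1$. Give all $1$s the slope $\inc$. Every inflation then lies on $d+1$ diagonals and therefore avoids $\pi$. Apply Lemma~\ref{lem:inflate} and let $N\to\infty$.
\end{proof}

\section{The upper bound}\label{sec:upper}

In this section, $\pi$ is fixed, implied constants may depend on it, and $\delta=\delta(\pi)$. For $n\times n$ matrices, we put $\ell=\lceil\log_2n\rceil$.

\subsection{Exposed entries}

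A $-1$ of an ASM $A$ is \emph{$j$-exposed} if its $2^j$-box contains no $1$. Let $\nu_j(A)$ be the number of $j$-exposed entries. We first reduce the enumeration to a bound on these numbers.

\begin{lemma}\label{lem:count}
As $n\to\infty$, we have
\[
\log_2|\asm n\pi|\le\max_{A\in\asm n\pi}\sum_{j=1}^{\ell}\nu_j(A)+O(n\log\log n).
\]
\end{lemma}

\begin{proof}
There are at most $c^n$ choices for the set $S$ of $1$s. Fix one. The \emph{depth} of a position in $[n]^2\setminus S$ is the largest $j$ such that its $2^j$-box misses $S$; thus $0\le j<\ell$. A position of depth $j$ lies in one of the at most $c2^{\ell-j-1}$ boxes of side $2^{j+1}$ that meet $S$. Hence there are at most $4cn2^j$ positions of depth $j$.

Give each of them the weight $2^{-j}/\ell$, and give a set of positions the product of their weights. The weights of all positions sum to at most $4cn$, so the weights of all sets sum to at most $\exp(4cn)$. An ASM $A$ whose set of $1$s is $S$ has fewer than $cn$ entries $-1$, and their depths sum to $\sum_{j=1}^\ell\nu_j(A)$. Its set of $-1$s therefore has weight at least $\ell^{-cn}2^{-\sum_j\nu_j(A)}$. The lemma follows.
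\end{proof}

\subsection{Separated sets}

A set of points is \emph{$K$-separated} if no two of its points in the same $K$-box lie on a line. The next proposition shows that, for such sets, the constant in Theorem~\ref{thm:MT} drops to about $\delta$.

\begin{prop}\label{prop:separated}
For every $\eps>0$, there is a power of two $K$ with the following property. If $K$ divides $n$ and $S\subseteq[n]^2$ is $K$-separated and avoids $\pi$, then $|S|\le(\delta+\eps)n$.
\end{prop}

\begin{proof}
Choose a power of two $Q\ge\max\{2,8ck/\eps\}$ and an integer $D\ge2ck/\eps$. Put $K=Q^{k^D}$. For $p,q\in S$ and $j\in[k^D]$, call $q$ a \emph{southeast neighbor of $p$ at level $j$} if both points lie in the same $Q^j$-box and the $Q^{j-1}$-box of $q$ is strictly below and strictly to the right of that of $p$. Southwest and northeast neighbors are defined in the same way.

We begin by finding a range of levels on which most points behave consistently. For an interval $W$ of levels, let $f(W)$ count the points of $S$ that have no southeast neighbor at any level in $W$. Start with $W=[k^D]$, and divide $W$ into $k$ equal intervals $W_1<\dots<W_k$. If $f(W_i)>f(W)+\eps n/(2k)$ for some $i$, replace $W$ by $W_i$ and repeat. Since $f\le cn$, there are fewer than $D$ replacements. We end with an interval $W$ of length at least $k$ such that
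\begin{equation}\label{eq:stable}
f(W_i)-f(W)\le\frac{\eps n}{2k}\qquad\text{for all }i\in[k].
\end{equation}
Fix a level $j_i\in W_i$ for each $i$. Let $S_\inc$ consist of the points that have, for every $i$, a southeast neighbor at some level in $W_i$. Let $S_\dec$ consist of the points that have, for every $i$, both a southwest and a northeast neighbor at level $j_i$.

We claim that at most $\eps n$ points of $S$ lie outside $S_\inc\cup S_\dec$. By~\eqref{eq:stable}, at most $\eps n/2$ of them have a southeast neighbor at some level in $W$. Let $p$ be one of the others. At some level $j=j_i$, it has no southeast neighbor and also lacks a southwest or a northeast neighbor. In the first case, every point of $S$ below $p$ in its $Q^j$-box shares a horizontal or a vertical $Q^{j-1}$-strip with $p$. Since $S$ is separated, $p$ is one of the $2Q^{j-1}$ lowest points of $S$ in that box. In the second case, $p$ is likewise one of the $2Q^{j-1}$ rightmost points. At most $cn/Q^j$ of the $Q^j$-boxes meet $S$, so the $k$ levels $j_i$ account for at most $4ckn/Q\le\eps n/2$ points. This proves the claim.

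Now suppose that a row contains $a=\ides(\pi)+1$ points $p_1,\dots,p_a$ of $S_\inc$, listed from left to right. They lie in different $K$-boxes. Split the values of $\pi$ into intervals $V_1<\dots<V_a$, each forming an increasing set. For $i\in[k]$ with $\pi(i)\in V_b$, choose a southeast neighbor $q_i$ of $p_b$ at a level in $W_i$.

Let $i<i'$, and let $j'$ be the level used for $q_{i'}$. The point $q_i$ lies in the $Q^{j'-1}$-box of its point $p_b$, while $q_{i'}$ lies in a lower horizontal $Q^{j'-1}$-strip. So $q_{i'}$ is strictly below $q_i$. If both points belong to the same $p_b$, then $q_{i'}$ is also strictly to the right of $q_i$, for the same reason. If not, their horizontal order is that of their $K$-boxes. Thus $q_1,\dots,q_k$ form an occurrence of $\pi$, a contradiction.

Every row therefore has at most $\ides(\pi)$ points of $S_\inc$. The same argument with southwest neighbors and decreasing sets shows that every row has at most $\iasc(\pi)$ points of $S_\dec$. Transposition preserves the definitions of both sets and replaces $\pi$ by $\pi^{-1}$. So every column has at most $\des(\pi)$ points of $S_\inc$ and at most $\asc(\pi)$ points of $S_\dec$. By~\eqref{eq:delta}, we obtain $|S_\inc|+|S_\dec|\le\delta n$.
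\end{proof}

\begin{remark}
Garbe, Hladk\'y, Kun, and Pek\'arkov\'a~\cite{GHKP22} proved that almost every fiber of a permuton avoiding a pattern of length $k$ consists of at most $k-1$ atoms. Proposition~\ref{prop:separated} is a discrete statement of a similar kind. The improvement from $k-1$ to $\delta$ comes from using the same slopes for rows and for columns.
\end{remark}

\subsection{Box sums}

The $1$s of an ASM need not be separated. However, nearby $1$s on a line have a $-1$ between them, and such cancellations can be frequent on only a few scales.

\begin{thm}\label{thm:upper}
For every pattern $\pi$, we have $\hi(\pi)\le\delta(\pi)-1$.
\end{thm}

\begin{proof}
Fix $\eps>0$, let $K=2^\kappa$ be given by Proposition~\ref{prop:separated}, and let $A\in\asm n\pi$. Form the sum of the entries in each $2^j$-box, and let $P_j$ be the total of those box sums that are positive. Then $0\le P_j\le cn$. Since all box sums add up to $n$, we have
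\begin{equation}\label{eq:nuP}
\nu_j(A)\le P_j-n.
\end{equation}

Let $A^{(j)}$ be the matrix of these box sums divided by $2^j$. Its set of positive entries avoids $\pi$. Consecutive entries on a line of $A^{(j)}$ sum to at most $1$, because their sum is an average of $2^j$ such sums in $A$.

Consider a $K$-box $b$ of $A^{(j)}$. Let $u_b$ be the sum of its positive entries and $-v_b$ the sum of its negative entries. Choose a largest set $S_b$ of positive entries in $b$ with no two on a line. By K\H{o}nig's theorem, $|S_b|$ lines of $b$ cover all its positive entries. On each of these lines, the positive entries exceed the negative ones in total absolute value by at most $1$. Each negative entry lies on at most two of the lines. Hence $u_b\le|S_b|+2v_b$. Writing $x^+=\max\{x,0\}$, we deduce
\begin{equation}\label{eq:konig}
(u_b-v_b)^+\le|S_b|+\min\{u_b,v_b\}=|S_b|+u_b-(u_b-v_b)^+.
\end{equation}

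The union of the sets $S_b$ is $K$-separated and avoids $\pi$, so it has at most $(\delta+\eps)(n/2^j+K)$ points. Moreover, $2^j\sum_bu_b=P_j$ and $2^j\sum_b(u_b-v_b)^+=P_{j+\kappa}$. Summing~\eqref{eq:konig} over $b$ and rearranging gives
\[
P_j\le(\delta+\eps)(n+K2^j)+2(P_j-P_{j+\kappa}).
\]
We now sum over $1\le j\le\ell$. The last terms telescope to at most $2\kappa cn$. By~\eqref{eq:nuP},
\[
\sum_{j=1}^\ell\nu_j(A)\le(\delta-1+\eps)n\ell+O_\eps(n).
\]
Lemma~\ref{lem:count} yields $\hi(\pi)\le\delta-1+\eps$, and $\eps$ was arbitrary.
\end{proof}

\section{The lower bound}\label{sec:lower}

In this section, all implied constants are absolute. We proceed in three steps. First, we turn an arbitrary square gridding matrix into ASMs. Next, we construct gridding matrices whose lines have prescribed words and interlace very little. Finally, we show that a gridding of $\pi$ by such a matrix would have to place nearly all of $\pi$ in one line, and we choose the words to make this impossible.

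A \emph{$z$-grid} in a matrix consists of $z$ disjoint intervals of rows and $z$ disjoint intervals of columns such that each of the $z^2$ resulting rectangles contains a nonzero entry. This is a complete interval minor in the terminology of~\cite{Fox13}. We call a matrix \emph{$z$-thin} if
\begin{itemize}
\item[(T1)] it has no $z$-grid, and
\item[(T2)] there are no two rows and $z$ disjoint intervals of columns such that both rows have a nonzero entry in each interval, and the same holds with rows and columns interchanged.
\end{itemize}

\subsection{From gridding matrices to ASMs}

Let $M$ be an $N\times N$ gridding matrix, and let $\Id$ be the $N\times N$ matrix with $\inc$ on the diagonal and zeros elsewhere. We define the block tridiagonal matrix
\[
M^{[\ell]}=\begin{pmatrix}
\Id&\Id&&&\\
\Id&M&\Id&&\\
&\ddots&\ddots&\ddots&\\
&&\Id&M&\Id\\
&&&\Id&\Id
\end{pmatrix},
\]
in which $M$ occurs $\ell\ge1$ times.

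\begin{prop}\label{prop:frame}
Suppose that $M$ has $e$ nonzero entries and that $\pi$ has no $M^{[\ell]}$-gridding for any $\ell$. Then $\lo(\pi)\ge e/N$.
\end{prop}

\begin{proof}
We make the slopes compatible by treating odd and even lines differently, a device similar to the doubling of gridding matrices in~\cite{AABRV13}. Let $p\ge2$ and $E=\left(\begin{smallmatrix}1&-1\\-1&1\end{smallmatrix}\right)$. Let $H_\inc$ be the $2p\times2p$ matrix with $p$ copies of $E$ along the diagonal. Let $H_\dec$ be the $2p\times2p$ matrix whose first and last rows and columns vanish and whose remaining part has $p-1$ copies of $-E$ along the antidiagonal. The $1$s of $H_\inc$ lie on its diagonal, and those of $H_\dec$ lie on its antidiagonal. In both matrices, every nonzero odd line reads $1,-1$ and every nonzero even line reads $-1,1$.

Form a $2pN\times2pN$ matrix $B$ by replacing each entry $\inc$, $\dec$, or $0$ of $M$ by $H_\inc$, $H_\dec$, or a zero block. Let $T$, $D_0$, and $D_1$ be the $\{0,1\}$-matrices of the same size with $1$s at the positions $(2i-1,2i)$, $(2i,2i)$, and $(2i-1,2i-1)$, respectively. Put
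\[
A=\begin{pmatrix}
D_0&T&&&\\
T^{\mathsf T}&B&T&&\\
&\ddots&\ddots&\ddots&\\
&&T^{\mathsf T}&B&T\\
&&&T^{\mathsf T}&D_1
\end{pmatrix},
\]
with $\ell$ copies of $B$. An odd line through a copy of $B$ consists of pairs $1,-1$ followed by a final $1$. An even line consists of an initial $1$ followed by pairs $-1,1$. All other lines contain a single $1$. Thus $A$ is an ASM.

Divide $A$ into $2p\times2p$ squares, which correspond to the entries of $M^{[\ell]}$, and give each $1$ the slope of its entry. In any inflation of $A$, the points coming from one square form a set of that slope. An occurrence of $\pi$ would therefore yield an $M^{[\ell]}$-gridding of $\pi$. By Lemma~\ref{lem:inflate},
\[
\lo(\pi)\ge\frac{\ell e(2p-2)}{(\ell+2)\,2pN}.
\]
Let $\ell$ and $p$ tend to infinity.
\end{proof}

\begin{lemma}\label{lem:framethin}
If $z\ge2$ and $M$ is $z$-thin, then $M^{[\ell]}$ is $(z+4)$-thin.
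\end{lemma}

\begin{proof}
Suppose that there is a $(z+4)$-grid, and choose a nonzero position $q_{a,b}$ in each of its rectangles, where $0\le a,b\le z+3$. A nonzero entry of a superdiagonal block has no nonzero entry strictly to its northeast, and one of a subdiagonal block has none strictly to its southwest. So $q_{1,z+2}$ and $q_{z+2,1}$ lie in diagonal blocks. As they form a decreasing pair, they lie in the same block, and this block is a copy of $M$. It contains the $z$-grid given by $2\le a,b\le z+1$, a contradiction.

Suppose next that two rows both have nonzero entries in $z+4$ disjoint intervals. At most four of their nonzero entries lie outside the diagonal blocks. So in $z\ge2$ of the intervals, both rows have nonzero entries belonging to diagonal blocks. This forces both rows to pass through the same copy of $M$, contradicting (T2). Columns are treated in the same way.
\end{proof}

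\subsection{Thin matrices with prescribed words}

The \emph{dyadic intervals} of $[2^r]$ are obtained by repeated halving, and they form a binary tree of depth $r$. The \emph{hull} of a nonempty interval is the smallest dyadic interval containing it. An interval with more than one element contains the two middle elements of its hull. Hence disjoint intervals have distinct hulls.

The following lemma is a regular version of Fox's construction~\cite[Section~3]{Fox13}, and the proof is essentially his.

\begin{lemma}\label{lem:fox}
Let $r\ge2$, $G=2^r$, and $1\le\Delta\le G/4$. There is a $G\times G$ $\{0,1\}$-matrix with exactly $\Delta$ ones in every line and with no $g$-grid, where $3\le g=O(r^3)$.
\end{lemma}

\begin{proof}
Start with the $2G\times2G$ matrix of ones. Select each product of two dyadic intervals independently with probability $q=1/(32(r+2)^2)$, and set all entries of the selected products to zero. Each entry lies in $(r+2)^2$ products, so the expected number of zeros is at most $G^2/8$. With probability at least $1/2$, there are at most $G^2/4$ zeros.

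Taking hulls in a $g$-grid gives $g$ dyadic row intervals and $g$ dyadic column intervals none of whose $g^2$ products was selected. For $g=\lceil3\ln(4G)/q\rceil$, such intervals exist with probability at most $(4G)^{2g}\exp(-qg^2)<1/2$. So some outcome has at most $G^2/4$ zeros and no $g$-grid.

Keep $G$ rows and $G$ columns with at most $G/4$ zeros each. By Hall's theorem, a bipartite graph with $G$ vertices on each side and minimum degree at least $G/2$ has a perfect matching. We can therefore remove $\Delta$ disjoint perfect matchings one after another. Their union is the required matrix.
\end{proof}

We now come to the main construction.

\begin{prop}\label{prop:host}
For every $k\ge2$, there is an integer $z$ with $2\le z=O((\log k)^6)$ and the following property. Let $w$ and $w'$ be words over $\{\inc,\dec\}$ of length $d$, $1\le d\le k$, that are rearrangements of each other. Then, for some $N$, there is a $z$-thin $N\times N$ gridding matrix $M$ with at least $(d-8)N$ nonzero entries such that the word of every row is a subword of $w$ and the word of every column is a subword of $w'$.
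\end{prop}

\begin{proof}
Let $h$ be the least power of two with $h\ge\max\{k,4\}$, and let $r$ be the least integer with $(4/3)^r\ge h^4$. Thus $r=O(\log k)$. Put
\[
G=2^r,\qquad\Delta=G/h,\qquad N=G^2,
\]
and let the matrix $F$ and the integer $g$ be given by Lemma~\ref{lem:fox}.

We index the rows of $M$ by the pairs $(X,x)\in[G]^2$ and the columns by the pairs $(Y,y)\in[G]^2$, both in lexicographic order. We call $X$ and $Y$ the \emph{groups} of these lines. Two groups $X$ and $Y$ determine a $G\times G$ \emph{block}, which is \emph{admissible} if $F_{X,Y}=1$. Each line will request an entry in $d$ different admissible blocks. Within each block, we then match requests of rows with requests of columns.

\smallskip
\emph{Step 1: The candidates.} Let $f_x(1)<\dots<f_x(\Delta)$ be the columns of the ones in row $x$ of $F$. For the row $(X,x)$ of $M$, define
\[
\varphi_{X,x}(i)=f_X\bigl(\lceil f_x(i)/h\rceil\bigr),\qquad i\in[\Delta].
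\]
This function is weakly increasing and takes each value at most $h$ times. Each of its values $Y$ gives an admissible block $(X,Y)$. Conversely, for each admissible block $(X,Y)$,
\begin{equation}\label{eq:regular}
\bigl|\{(x,i):\varphi_{X,x}(i)=Y\}\bigr|=h\Delta=G,
\end{equation}
because the left side counts the ones in $h$ columns of $F$.

\smallskip
\emph{Step 2: The requests.} For the row $(X,x)$, grow a random subtree $\mathcal T$ of the tree of dyadic intervals of $[G]$. It contains the root, and each child of one of its nodes is included independently with probability $2/3$. Call $i\in[\Delta]$ \emph{available} if the leaf $\{\varphi_{X,x}(i)\}$ belongs to $\mathcal T$. This has probability $(2/3)^r$.

Choose $i_1\in[\Delta]$ uniformly and independently of $\mathcal T$. Let $\mathcal E$ be the event that $i_1$ is available and that at least $(d-1)h$ larger indices are available. Fewer than $h^2$ available indices fail the second requirement, so
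\begin{equation}\label{eq:event}
\PP(\mathcal E)\ge\Bigl(\frac23\Bigr)^r-\frac{h^2}{\Delta}\ge\Bigl(1-\frac1h\Bigr)\Bigl(\frac23\Bigr)^r\ge\frac1G.
\end{equation}
We sample $(\mathcal T,i_1)$ conditioned on $\mathcal E$. For $1\le a<d$, let $i_{a+1}$ be the $h$th available index after $i_a$. Then $i_{a+1}\ge i_a+h$, so the groups $\varphi_{X,x}(i_a)$ strictly increase with $a$. For each $a\in[d]$, the row \emph{requests} the slope $w_a$ in the block $(X,\varphi_{X,x}(i_a))$.

Given $\mathcal T$, $a$, and an available index $i$, at most one choice of $i_1$ leads to $i_a=i$. Hence~\eqref{eq:event} gives
\begin{equation}\label{eq:uniform}
\PP(i_a=i\mid\mathcal E)\le\frac{(2/3)^r}{\Delta\,\PP(\mathcal E)}\le\frac{1}{(1-1/h)\Delta}
\qquad\text{for all $a$ and $i$.}
\end{equation}
The columns make requests in the same way, with $F^{\mathsf T}$ and $w'$ in place of $F$ and $w$. All lines make their choices independently.

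\smallskip
\emph{Step 3: The matrix.} Fix an admissible block and a slope $\sigma$. Suppose that $U$ rows and $V$ columns request $\sigma$ in this block. For $1\le a\le\min\{U,V\}$, put the entry $\sigma$ where the $a$th of these rows meets the $a$th of these columns. Doing so for all admissible blocks and both slopes defines $M$. Every line has at most one nonzero entry in each block, and its word is a subword of $w$ or $w'$, as required. The nonzero positions in a block form a union of two increasing sets, so no block contains a $3$-grid.

We estimate the number of nonzero entries. Let $d_\sigma$ be the number of letters $\sigma$ in $w$, and hence in $w'$. Put $\mu=d_\sigma(h+2)$. By~\eqref{eq:regular} and~\eqref{eq:uniform},
\[
\EE U\le\frac{d_\sigma G}{(1-1/h)\Delta}=\frac{d_\sigma h^2}{h-1}\le\mu.
\]
Since $U$ is a sum of independent indicator variables, its variance is at most $\mu$. Thus $\EE|U-\EE U|\le\sqrt\mu\le h+1$. The same bounds hold for $V$. From $\max\{U,V\}\le\mu+|U-\EE U|+|V-\EE V|$, we obtain
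\[
\EE\min\{U,V\}\ge\EE U+\EE V-\mu-2(h+1).
\]
The rows make $Nd_\sigma$ requests for $\sigma$ in total, and so do the columns. Over the $G\Delta=N/h$ admissible blocks, $U$ and $V$ therefore both have average $d_\sigma h$. Summing over the blocks and the two slopes, we find that the expected number of nonzero entries is at least
\begin{equation}\label{eq:expected}
\frac Nh\bigl(dh-2d-4(h+1)\bigr)\ge(d-7)N.
\end{equation}

\smallskip
\emph{Step 4: Property {\rm(T2)}.} Before conditioning, the intersection of the trees of two lines is a random tree in which each child is included with probability $4/9$. If it has more than $s$ nodes, then its first $s$ nodes in breadth-first order have at least $s$ children in total. This requires at least $s$ successes in $2s$ independent trials with success probability $4/9$. By Hoeffding's inequality, the probability is at most $\exp(-s/81)$. By~\eqref{eq:event}, conditioning both lines increases this bound by a factor of at most $G^2$.

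There are fewer than $G^4$ pairs of parallel lines. Put $s=\lceil81\ln(kG^6)\rceil=O(\log k)$. With probability at least $1-1/k$, no two parallel lines have trees with more than $s$ common nodes. Since $M$ never has more than $dN\le kN$ nonzero entries, the remaining outcomes contribute at most $N$ to the expectation in~\eqref{eq:expected}. We may thus fix an outcome with at least $(d-8)N$ nonzero entries in which all these intersections have at most $s$ nodes.

Suppose that two rows both have nonzero entries in $3s+1$ disjoint intervals of columns. Keep the first interval, the fourth, and so on. No two of the kept intervals meet the same group, for otherwise two discarded intervals would lie inside that group, and a row would have two nonzero entries in one block. Passing to groups, we obtain $s+1$ disjoint intervals of $[G]$, each containing a leaf of each of the two trees. Their hulls are $s+1$ common nodes, a contradiction. The same argument applies to columns.

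\smallskip
\emph{Step 5: Property {\rm(T1)}.} Consider $g^2$ disjoint intervals of rows, or of columns. Either $g$ of them lie in a single group, or $g$ of them are \emph{spread}, meaning that no two meet the same group. Indeed, if the first alternative fails, then the intervals numbered $1+a(g+1)$, $0\le a<g$, are spread.

A $g^2$-grid in $M$ thus contains a $g$-grid in which each of the two families of intervals is of one of these kinds. If both families lie in single groups, then a block contains a $g$-grid, which was excluded in Step~3. If both are spread, then passing to groups gives a $g$-grid in $F$. Suppose that the row intervals lie in one group $X$ and the column intervals are spread. Pass from the column intervals to intervals of groups, and take their preimages under the weakly increasing map $v\mapsto f_X(\lceil v/h\rceil)$ on $[G]$. By the definition of $\varphi_{X,x}$, these preimages and the intervals of second coordinates $x$ form a $g$-grid in $F$. The remaining case gives a $g$-grid in $F^{\mathsf T}$ in the same way. Each case is impossible.

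Hence $M$ is $z$-thin for $z=\max\{g^2,3s+1\}=O((\log k)^6)$, and $z$ depends only on $k$.
\end{proof}

\subsection{Griddings by thin matrices}

Put $L=9\lambda(\pi)$. A rectangle in $[k]^2$ of area at least $Lk$ has both sides at least $9$. Halving both sides as evenly as possible gives four rectangles of area at least $\lambda(\pi)k$, each of which contains a point of $\pi$. Consequently,
\begin{equation}\label{eq:mixed}
\text{the points of $\pi$ in a rectangle of area at least $Lk$ have neither slope.}
\end{equation}

\begin{lemma}\label{lem:dominant}
Let $m=4Lz^2$ and suppose that $k>2m$. In every gridding of $\pi$ by a $z$-thin matrix, either one row receives all positions $m+1,\dots,k-m$, or one column receives all values $m+1,\dots,k-m$.
\end{lemma}

\begin{proof}
Let $a$ be the largest number of positions received by a row, and $b$ the largest number of values received by a column. After transposing, we may assume that $b\le a$. By~\eqref{eq:mixed}, we have $b^2\le ab<Lk\le k^2/(4z^2)$, so $b<k/(2z)$. Collecting columns greedily from the left, we find $z$ disjoint intervals of columns, each receiving between $k/(2z)$ and $k/z$ values.

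Put $u=2Lz$. By~\eqref{eq:mixed}, an interval of rows that receives at least $u$ positions has a nonzero entry in each of these $z$ intervals of columns. By (T2), at most one row receives $u$ or more positions. Fix a row that receives $a$ positions; all other rows then receive fewer than $u$. If the rows above it received at least $2uz=m$ positions in total, we could collect them greedily into $z$ disjoint intervals, each receiving at least $u$ positions. This would contradict (T1). The same applies to the rows below it.
\end{proof}

It remains to rule out a single line. For a permutation $\tau$ of length $n$, let $\omega(\tau)$ be the word of length $n-1$ whose $i$th letter is $\inc$ if the points of $\tau$ with values $i$ and $i+1$ form a decreasing pair, and $\dec$ otherwise. It has $\ides(\tau)$ letters $\inc$ and $\iasc(\tau)$ letters $\dec$.

\begin{lemma}\label{lem:word}
The permutation $\tau$ has no gridding by a single row whose word is a subword of $\omega(\tau)$, nor by a single column whose word is a subword of $\omega(\tau^{-1})$.
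\end{lemma}

\begin{proof}
By transposition, and since intervals may be empty, it suffices to consider the row $\omega(\tau)$ itself. Suppose that the value $i$ is received by column $y_i$, so that $1\le y_1\le\dots\le y_n\le n-1$. We cannot have $y_i=y_{i+1}=i$, since the $i$th letter is the wrong slope for these two points. By induction, $y_i\ge i$ for all $i$, which fails for $i=n$.
\end{proof}

\begin{thm}\label{thm:lower}
There is an absolute constant $C$ such that every pattern $\pi$ of length $k$ satisfies
\[
\lo(\pi)\ge\delta(\pi)-C\lambda(\pi)(\log k)^{12}.
\]
\end{thm}

\begin{proof}
Let $z$ be given by Proposition~\ref{prop:host}, and put $m=4L(z+4)^2$. We prove that $\lo(\pi)\ge\delta(\pi)-8m-8$. As $\lo(\pi)\ge0$, we may assume that $\delta(\pi)>8m+8$. In particular, $k>8m$.

Let $I=\{m+1,\dots,k-m\}$, and let $\tau$ be the pattern formed by the points of $\pi$ in $I\times I$. At most $4m$ points have been deleted, so $d=\delta(\tau)$ is at least $\delta(\pi)-8m$. Choose subwords $w$ of $\omega(\tau)$ and $w'$ of $\omega(\tau^{-1})$, each with $\min\{\des(\tau),\ides(\tau)\}$ letters $\inc$ and $\min\{\asc(\tau),\iasc(\tau)\}$ letters $\dec$. Both have length $d$ by~\eqref{eq:delta}. Let $M$ be the matrix that Proposition~\ref{prop:host} provides for these words.

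Suppose that $\pi$ has an $M^{[\ell]}$-gridding. By Lemmas~\ref{lem:framethin} and~\ref{lem:dominant}, one line of $M^{[\ell]}$ receives all of $I$. Assume that it is a row. Its word is a subword of $\inc\,w\,\inc$. The rectangle $I\times[m]$ has area at least $Lk$, so by~\eqref{eq:mixed} its points use at least two nonzero entries of this row. The points of $\tau$ lie further to the right, so they do not use the first nonzero entry. Likewise, they do not use the last one. Thus $\tau$ is gridded by a row whose word is a subword of $w$, contrary to Lemma~\ref{lem:word}. If the line is a column, the same argument applies with $w'$.

Proposition~\ref{prop:frame} now gives $\lo(\pi)\ge d-8\ge\delta(\pi)-8m-8$.
\end{proof}

\section{Typical patterns and special cases}\label{sec:cases}

\subsection{Random patterns}

For a uniformly random permutation $\pi$ of $[k]$, the pair
\[
\sqrt{\frac{12}{k+1}}\,\Bigl(\des(\pi)-\frac{k-1}2,\ \ides(\pi)-\frac{k-1}2\Bigr)
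\]
converges in distribution to a pair of independent standard normal variables. This was proved by Vatutin~\cite{Vat96}; see also Chatterjee and Diaconis~\cite[Section~5]{CD17}. Our bounds are close enough to transfer this limit law to the exponents.

\begin{thm}\label{thm:typical}
Let $\pi$ be a uniformly random pattern of length $k$. There is an absolute constant $C'$ such that, with probability at least $1-1/k$,
\[
\delta(\pi)-C'(\log k)^{13}\le\lo(\pi)\le\hi(\pi)\le\delta(\pi)-1.
\]
As $k\to\infty$, both $(k-\lo(\pi))/\sqrt{k/6}$ and $(k-\hi(\pi))/\sqrt{k/6}$ converge in distribution to the absolute value of a standard normal variable.
\end{thm}

\begin{proof}
A given $a\times b$ rectangle is empty with probability at most $(1-b/k)^a\le\exp(-ab/k)$, and there are at most $k^4$ rectangles. Hence $\lambda(\pi)\le\lceil5\ln k\rceil$ with probability at least $1-1/k$. The first assertion follows from Theorems~\ref{thm:upper} and~\ref{thm:lower}. The second follows because $(\des(\pi)-\ides(\pi))/\sqrt{k/6}$ is asymptotically standard normal and $(\log k)^{13}=o(\sqrt k)$.
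\end{proof}

\begin{cor}
Let $\pi$ and $\tau$ be independent uniformly random patterns of length $k$. With probability tending to $1$, we have $\delta(\pi)\ne\delta(\tau)$, and the pattern with the larger value of $\delta$ is avoided by more $n\times n$ ASMs for all sufficiently large $n$.
\end{cor}

\begin{proof}
The limit law of $(\delta(\pi)-\delta(\tau))/\sqrt k$ has no atom. So, with probability tending to $1$, the two intervals given by Theorem~\ref{thm:typical} are disjoint.
\end{proof}

\subsection{Extreme patterns}

We next determine the range of the exponents for a given length.

\begin{thm}\label{thm:extreme}
Every pattern $\pi$ of length $k$ satisfies
\[
\lceil\sqrt k\,\rceil-2\le\lo(\pi)\le\hi(\pi)\le k-2.
\]
Both exponents of the monotone patterns equal $k-2$, and some pattern of length $k$ has $\hi(\pi)\le2\lceil\sqrt k\,\rceil-3$.
\end{thm}

\begin{proof}
Put $m=\lceil\sqrt k\,\rceil$. By the Erd\H{o}s--Szekeres theorem, $\pi$ has a monotone subsequence of length $m$. The displayed bounds and the monotone case thus follow from Lemma~\ref{lem:band} and Theorem~\ref{thm:upper}.

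Define a permutation $\rho$ of $[m^2]$ by $\rho(im+j+1)=jm+m-i$ for $0\le i,j<m$. Then $\des(\rho)=\iasc(\rho)=m-1$. By~\eqref{eq:delta}, every pattern $\pi$ of length $k$ contained in $\rho$ has $\delta(\pi)\le2m-2$. Apply Theorem~\ref{thm:upper}.
\end{proof}

\subsection{Patterns of length four}

For short patterns, we need one further upper bound. It uses the fact that there is a $1$ below every $-1$.

\begin{prop}\label{prop:end}
If $\pi$ has length $k$ and $1<\pi(k)<k$, then $\hi(\pi)\le k-3$.
\end{prop}

\begin{proof}
Fix $A\in\asm n\pi$ and $j\ge1$, and consider the $n_j=\lceil n/2^j\rceil$ vertical $2^j$-strips. A $j$-exposed entry shares no strip with a $1$ of its row. Call a row \emph{rich} if it has at least $k-2$ such entries. In each rich row, choose $k-2$ of them and $k-1$ entries $1$ alternating with them. These $1$s lie in $k-1$ distinct strips, which form the \emph{type} of the row.

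Suppose that $k-1$ rich rows have the same type. Label its strips from left to right by the elements of $[k]\setminus\{\pi(k)\}$, and take the chosen $1$ in the strip labeled $\pi(i)$ from the $i$th of these rows. The last row has a $-1$ strictly between the strips labeled $\pi(k)-1$ and $\pi(k)+1$. A $1$ below this entry completes an occurrence of $\pi$. Hence every type occurs at most $k-2$ times.

Delete the rows that are not rich, and contract each strip. The $1$s give a $\pi$-avoiding set $S$ with $n_j$ columns. Put $R=k2^c$. If $S$ had at least $Rn_j$ rows, we could contract $n_j$ groups of $R$ consecutive rows. By Theorem~\ref{thm:MT}, some group would meet at most $c$ strips. Its rows would have at most $2^c$ types, giving $R\le(k-2)2^c$, which is false. So $S$ has fewer than $Rn_j$ rows, and $|S|\le cRn_j$.

A rich row has fewer $j$-exposed entries than points in $S$. Therefore $\nu_j(A)\le(k-3)n+cRn_j$, and Lemma~\ref{lem:count} completes the proof.
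\end{proof}

Up to symmetry, there are seven patterns of length four.

\begin{thm}\label{thm:four}
Every pattern of length four satisfies $\lo(\pi)=\hi(\pi)$. The common value is given in Table~\ref{tab:four}.
\end{thm}

\begin{table}[htbp]
$\begin{array}{c|ccccccc}
\pi&2143&2413&1243&1342&1432&1234&1324\\
\hline
\text{exponent}&0&0&1&1&1&2&2
\end{array}$
\medskip
\caption{The exponents of the patterns of length four.}
\label{tab:four}
\end{table}

\begin{proof}
For $2143$ and $2413$, the growth is at most exponential by~\cite[Theorem~1.1]{BESST26}. Each of $1243$, $1342$, and $1432$ has a monotone subsequence of length three and ends in $2$ or $3$, so Lemma~\ref{lem:band} and Proposition~\ref{prop:end} apply. Theorem~\ref{thm:extreme} covers $1234$ and gives $\hi(1324)\le2$. By symmetry, it remains to prove that $\lo(4231)\ge2$.

Let $B$ be the left-right mirror image of the matrix $B_{N,1}$ from Lemma~\ref{lem:band}. It has $2N-2$ entries $1$, and its $-1$s lie on the antidiagonal. Let $A$ be the block tridiagonal matrix with diagonal blocks $0,-B,\dots,-B,0$, where $-B$ occurs $\ell$ times, and with identity matrices directly above and below the diagonal. Then $A$ is an ASM of size $(\ell+2)N$ with $\ell(2N-2)$ entries $-1$. Give the $1$s of the identity matrices the slope $\inc$ and all other $1$s the slope $\dec$.

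Every point $(i,j)$ of the $t$-inflation satisfies $|j-i|\le Nt$. If this inequality is strict, then $i+j\equiv Nt+1\pmod{2Nt}$. Suppose that four points $(i_a,j_a)$ form an occurrence of $4231$, so that $i_1<i_2<i_3<i_4$ and $j_4<j_2<j_3<j_1$. For the two middle points, $j-i$ lies strictly between $j_4-i_4$ and $j_1-i_1$. Both therefore satisfy the congruence, and
\[
2Nt\le(i_3-i_2)+(j_3-j_2)<(i_4-i_1)+(j_1-j_4)\le2Nt,
\]
a contradiction. Apply Lemma~\ref{lem:inflate}, and let $N$ and $\ell$ tend to infinity.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

\subsection{Alternating sign rectangles}

Our bounds also apply to the $n\times n$ alternating sign rectangles that extendably avoid $\pi$ in the sense of~\cite{HKL26}. These include all elements of $\asm n\pi$, so Theorem~\ref{thm:lower} gives a lower bound on their number. Conversely, the $1$s of such a rectangle avoid $\pi$, consecutive entries on a line sum to at most $1$, and the sum of all entries is nonnegative. The proof of Theorem~\ref{thm:upper} thus goes through with $\nu_j(A)\le P_j$ in place of~\eqref{eq:nuP}, and it gives the upper bound $n^{(\delta(\pi)+o(1))n}$. Hence Theorem~\ref{thm:typical} holds for these rectangles, with $\delta(\pi)$ in place of $\delta(\pi)-1$.

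\subsection{Open problems}

We do not know whether $\lo(\pi)=\hi(\pi)$ for every pattern. The supermultiplicativity argument of~\cite{Arr99} does not give convergence on the scale $n\log n$. All exponents that we have computed exactly are integers, and it would be interesting to know whether this is always so.

We have not tried to optimize the power of $\log k$ in Theorem~\ref{thm:typical}. Theorem~\ref{thm:lower} says nothing about patterns with very large empty rectangles, and their exponents remain unknown in general. The exact enumeration of $123$-avoiding ASMs, raised in~\cite{JL07} and again in~\cite{BESST26,HKL26}, is not resolved by our methods.

\end{document}
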